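\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nf}{\Delta^{\mathrm{nf}}}

\begin{document}

\title{The Thurston spine carries the homology of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Thurston spine $\PP_g\subseteq\T_g$ has a connected component that is invariant under the mapping class group and carries all the homology of moduli space, with arbitrary twisted coefficients. In degree $k$, surfaces with at least $6g-5-k$ systoles suffice. Every mapping class is realized by a loop of surfaces with at least $6g-6$ systoles that fill. Analogous results hold in the fixed locus of any finite group. When this locus is a Teichm\"uller curve, its intersection with $\PP_g$ contains a tree that is an equivariant deformation retract of the curve.
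\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{systole} of a closed hyperbolic surface $X$ is a closed geodesic of least length, and we write $\sys(X)$ for this length. Systoles give a way to study the Teichm\"uller space $\T_g$ and the moduli space $\M_g=\T_g/\Mod_g$, see \emph{e.g.} \cite{Mum,Sch93,Sch99,Akr}. They \emph{fill} $X$ if all their complementary regions are disks. The surfaces with this property form the \emph{Thurston spine} $\PP_g$, which Thurston \cite{Thu} proposed as an equivariant deformation retract of $\T_g$. His argument has a gap, explained in \cite{Ji,FB}. Irmer \cite{Irm22,Irm25} has announced retractions that build on Thurston's construction. The conjecture is listed as open in \cite{GW}, and we use none of these arguments.

Ji \cite{Ji} retracted $\T_g$ onto a larger set, of codimension at least $2$. Lower bounds for the dimension of $\PP_g$ are given in \cite{FB,Mat}, and its cell structure in genus $2$ is found in \cite{ACIS}. Much less is established about its global topology in arbitrary genus. Anderson, Parlier and Pettet \cite{APP} point out that even its connectivity is in question. Gao and Wang \cite{GW} determined the intersection of $\PP_g$ with one Teichm\"uller curve. This gave them a rank-$2$ free group of essential loops in $q(\PP_g)$, where $q:\T_g\to\M_g$ is the projection.

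Thurston's conjecture predicts that every loop and every homology class of $\M_g$ can be moved into $q(\PP_g)$. We prove this prediction, and we control the number of systoles as well. For $k\ge0$ and $L>0$, let
\begin{align*}
\PP_g^k&=\{X\in\PP_g\mid X\text{ has at least }6g-5-k\text{ systoles}\},\\
\T_g^{\ge L}&=\{X\in\T_g\mid \sys(X)\ge L\}.
\end{align*}
Making $6g-5-k$ lengths equal imposes $6g-6-k$ equations, so $\PP_g^k$ plays the part of a $k$-skeleton. Call $X$ \emph{maximal} if it is a global maximum of $\sys$. We write $H_*^{\Mod_g}$ for Borel equivariant homology. With rational coefficients, it is the homology of the quotient space.

\begin{theorem}[= Theorem \ref{thm:main} for the trivial group]\label{thm:intro}
Let $g\ge2$ and $k\ge0$, and let $A$ be any $\Mod_g$-module.
\begin{enumerate}
\item All maximal surfaces in $\T_g$ lie in one path component of $\PP_g^1$. Hence they lie in one component $\K_g$ of $\PP_g$, and $\K_g$ is $\Mod_g$-invariant.
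\item The map
\[
H_k^{\Mod_g}(\K_g;A)\longrightarrow H_k(\Mod_g;A)
\]
is split surjective. It is still surjective when $\K_g$ is replaced by $\K_g\cap\PP_g^k$.
\item For every $L>0$, the map
\[
H_k^{\Mod_g}(\PP_g^k\cap\T_g^{\ge L};A)\longrightarrow H_k^{\Mod_g}(\T_g^{\ge L};A)
\]
is surjective. If two maximal surfaces are joined by a path in $\T_g^{\ge L}$, then they are joined by a path in $\PP_g^1\cap\T_g^{\ge L}$.
\end{enumerate}
\end{theorem}

The theorem gives the surjective half of Thurston's conjecture in homology. It does not settle the conjecture: we do not show that the map in (2) is injective, or that $\K_g$ is the only component. On the other hand, the conjecture says nothing about the sets $\PP_g^k$ or the levels $L$. The closest earlier result on these is Schmutz's theorem \cite{Sch93} that a local maximum of $\sys$ has at least $6g-5$ systoles, which corresponds to $k=0$. For lattices, the counterparts are Voronoi's connected graph of perfect forms \cite{Vor} and the well-rounded retract of Ash \cite{Ash}.

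We give three consequences. The first extends the loops of \cite{GW} from a free subgroup to the whole mapping class group.

\begin{corollary}[= Corollary \ref{cor:loop}]
Every element of $\Mod_g$ is realized by a loop in $q(\PP_g)$ along which every surface has at least $6g-6$ systoles.
\end{corollary}

\begin{corollary}[= Corollary \ref{cor:variety}]
The surfaces with at least $2g$ systoles that fill carry all of $H_*(\M_g;\Q)$. A closed subvariety of $\M_g$ of codimension $c$ with nonzero rational cohomology class meets $q(\PP_g^{2c})$. In particular, for $g\ge3$ every hypersurface in $\M_g$ contains a surface with at least $6g-7$ systoles that fill.
\end{corollary}

\begin{corollary}[= Corollary \ref{cor:curve}]
Let $V\subseteq\T_g$ be any Teichm\"uller curve that is the fixed locus of a finite subgroup of $\Mod_g$. Then $V\cap\PP_g$ contains a tree that is a deformation retract of $V$, equivariantly under the stabilizer of $V$.
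\end{corollary}

The proof of Theorem \ref{thm:intro} uses no flow. It has two ingredients: a combinatorial model for the sublevel sets of $\sys$ (Proposition \ref{prop:model}), and a homomorphism that lifts homology classes to the spine (Proposition \ref{prop:lift}).

For the first, let $\Delta$ be the simplicial complex of all finite sets of curves. By convexity of length functions, $\{\sys<L\}$ is homotopy equivalent to the subcomplex $\Delta_L$ of sets that can be made shorter than $L$ simultaneously. For small $L$ this is the familiar comparison of the thin part with the curve complex \cite{Har}. The key point is that, for every $L$, adding all the non-filling sets to $\Delta_L$ does not change its homotopy type (Lemma \ref{lem:nonfilling}). This rests on pinching a curve in the complement of a non-filling set, which is the reverse of the expansion used by Thurston.

For the second, we send a surface to its set of systoles. The complement of the spine then lands among the non-filling sets, and Poincar\'e duality turns this into a map from the homology of $\{\sys\ge L\}$ to that of the spine. The count of systoles comes from the dimensions of simplices, as in the covering theorems of Lebesgue and of Knaster, Kuratowski and Mazurkiewicz. The lift is compatible with changes of $L$. At the top level it is the identity of a discrete set, and this singles out the component $\K_g$.

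Section \ref{sec:basic} sets up the notation and the duality. Propositions \ref{prop:model} and \ref{prop:lift} are proved in Sections \ref{sec:model} and \ref{sec:lift}. Section \ref{sec:main} contains the main theorem and its corollaries.

\section{Basic construction}\label{sec:basic}

In this section we describe the spaces under study and recall the results we need. We work in the fixed locus of a finite group throughout. For Theorem \ref{thm:intro}, the reader may take this group to be trivial.

\subsection{Fixed loci and orbits of curves}

Fix $g\ge2$ and a finite subgroup $G\le\Mod_g$. Its fixed locus $\T\subseteq\T_g$ is a nonempty complex submanifold \cite{Ker}, namely the Teichm\"uller space of the quotient orbifold. Let $d$ be its real dimension, and assume $d>0$. Let $\Gamma$ be either the normalizer $N(G)$ in $\Mod_g$ or the quotient $N(G)/G$. Then $\Gamma$ acts properly on $\T$, preserves its orientation, and has a torsion-free normal subgroup of finite index.

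A \emph{curve} is an isotopy class of essential simple closed curves. Two curves \emph{cross} if their intersection number is positive. An \emph{orbit} is a $G$-orbit of curves, and it is \emph{simple} if no two of its curves cross. At $X\in\T$, all curves in an orbit $o$ have the same length $\ell_o(X)$. We use the word ``cross'' for orbits and sets of orbits when some of their curves cross.

A finite set $\sigma$ of orbits \emph{fills} if every curve crosses it. The group $\Gamma$ permutes the orbits, and the stabilizer of a filling set is finite.

\begin{lemma}\label{lem:boundary}
Let $\sigma$ be a nonempty finite set of orbits that does not fill. There is a simple orbit $b(\sigma)$ that crosses neither $\sigma$ nor any curve that does not cross $\sigma$.
\end{lemma}

\begin{proof}
Realize $\sigma$ by geodesics on some $X\in\T$. Take a regular neighborhood of their union and add its complementary disks. Since $\sigma$ does not fill, this subsurface has nonempty boundary. Its boundary curves are essential, cross neither each other nor $\sigma$, and are permuted by $G$ up to isotopy.

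A simple closed geodesic that does not cross $\sigma$ is either disjoint from the union or a component of it. In both cases it can be isotoped off the boundary. So any orbit of boundary curves will do.
\end{proof}

\subsection{Length functions}

The functions $\ell_o$ are real analytic. Near any point, only finitely many of them take values below a given constant. We use the following three results.

\begin{theorem}[Wolpert \cite{Wol}]\label{thm:wolpert}
Any two points of $\T_g$ are joined by a unique Weil--Petersson geodesic, which depends continuously on them. The length of a curve is strictly convex along every such geodesic.
\end{theorem}

By uniqueness, $\T$ is a convex subset of $\T_g$.

\begin{theorem}[{\cite[Theorem 3.1]{McM}}]\label{thm:graft}
Let $\gr_\lambda X$ be the grafting of $X$ along a measured lamination $\lambda$. Then $\ell_c(\gr_\lambda X)\le\ell_c(X)+i(c,\lambda)$ for every curve $c$.
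\end{theorem}

\begin{theorem}[Ji--Wolpert \cite{JW}]\label{thm:thick}
For all small $\epsilon>0$, the set $\T_g^{\ge\epsilon}$ is a $\Mod_g$-equivariant deformation retract of $\T_g$.
\end{theorem}

Theorem \ref{thm:graft} lets us pinch a simple orbit at no cost to the curves that do not cross it.

\begin{lemma}\label{lem:pinch}
Let $X\in\T$ and $L>0$, and let $b$ be a simple orbit. There is $X'\in\T$ such that $\ell_b(X')<L$, and $\ell_o(X')\le\ell_o(X)$ for every orbit $o$ that does not cross $b$.
\end{lemma}

\begin{proof}
Let $X'$ be obtained by grafting a flat cylinder of height $t$ along each curve of $b$. This construction is $G$-invariant, so $X'\in\T$. The second inequality is Theorem \ref{thm:graft}. Each cylinder has modulus $t/\ell_b(X)$, so $\ell_b(X')\le\pi\ell_b(X)/t$. Take $t$ large.
\end{proof}

\subsection{The spine and its skeleta}

For $X\in\T$, let $\mathrm S(X)$ be the set of orbits of systoles of $X$. We have $\mathrm S(Y)\subseteq\mathrm S(X)$ for all $Y$ near $X$. Define
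\begin{align*}
\PP&=\T\cap\PP_g=\{X\in\T\mid \mathrm S(X)\text{ fills}\},\\
\PP^k&=\{X\in\PP\mid \#\mathrm S(X)\ge d+1-k\},\\
\T^{\ge L}&=\{X\in\T\mid\sys(X)\ge L\},\qquad \T^{<L}=\T\setminus\T^{\ge L}.
\end{align*}
Thus $\PP^k=\PP$ for $k\ge d$. The sets $\PP^k$ and $\T^{\ge L}$ are closed, $\Gamma$-invariant and semianalytic. They can therefore be triangulated \cite{Loj}, and their components are open in them and path connected.

The quotient $\T^{\ge L}/\Gamma$ is compact. Indeed, given $X_j\in\T^{\ge L}$, Mumford's criterion \cite{Mum} provides $\varphi_j\in\Mod_g$ such that the points $\varphi_jX_j$ lie in a compact set. The groups $\varphi_jG\varphi_j^{-1}$ fix these points, so only finitely many such groups occur. Along a subsequence they coincide, and then $\varphi_1^{-1}\varphi_j\in N(G)$.

Fix $\epsilon<2\arcsinh1$ as in Theorem \ref{thm:thick}. By the collar lemma, $\PP\subseteq\T^{\ge\epsilon}$. An equivariant deformation retraction preserves fixed loci, so $\T^{\ge\epsilon}$ is contractible.

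\subsection{Equivariant homology and duality}

For a $\Gamma$-space $Y$ and a $\Gamma$-module $A$, let $H_*^\Gamma(Y;A)$ and $H^*_\Gamma(Y;A)$ be the homology and cohomology of the Borel construction with local coefficients in $A$. An equivariant map that is a weak homotopy equivalence induces isomorphisms on these groups. In particular,
\begin{equation}\label{eq:thick}
H_*^\Gamma(\T^{\ge\epsilon};A)=H_*(\Gamma;A).
\end{equation}
For a subgroup $C\le\Gamma$ and an abelian group $B$, Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
H_*^\Gamma(Y;B[\Gamma/C])=H_*^C(Y;B),\qquad\text{so}\qquad H_*^\Gamma(Y;\Z\Gamma)=H_*(Y;\Z).
\end{equation}

Since $\Gamma$ has torsion, we need a standard device to apply Poincar\'e duality. Fix an integer $m\ge1$, which will bound the homological degree. Embed the quotient of $\Gamma$ by a torsion-free normal subgroup of finite index in a unitary group $U(a)$. Let $E$ be the Stiefel manifold of unitary $a$-frames in $\mathbb C^{a+m+1}$, and let $e=\dim E$. Then $E$ is a closed $(m+1)$-connected manifold on which $\Gamma$ acts preserving orientation, and every finite subgroup of $\Gamma$ acts freely. For a $\Gamma$-pair $(Y,Y')$ and $j\in\Z$, put
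\[
h^j(Y,Y';A)=H_\Gamma^{j+e}(Y\times E,Y'\times E;A).
\]
These groups have the usual long exact sequences, for triples and for coefficients. We often omit $A$.

\begin{lemma}\label{lem:duality}
Let $Q\subseteq\T$ be closed, $\Gamma$-invariant and semianalytic, with $Q/\Gamma$ compact. For $0\le i\le m$ there is an isomorphism
\[
H_i^\Gamma(Q;A)\cong h^{d-i}(\T,\T\setminus Q;A).
\]
It is natural in $Q$ and $A$. It commutes with the connecting homomorphisms of coefficient sequences, up to a sign independent of $Q$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts freely and properly on $\T\times E$. So $M=(\T\times E)/\Gamma$ is an oriented analytic manifold of dimension $d+e$, and $Q'=(Q\times E)/\Gamma$ is a compact subpolyhedron of it \cite{Loj}. Lefschetz duality gives
\[
H_i(Q';A)\cong H^{d+e-i}(M,M\setminus Q';A),
\]
with the stated naturality. The right side is $h^{d-i}(\T,\T\setminus Q;A)$. The left side is $H_i^\Gamma(Q\times E;A)$, which equals $H_i^\Gamma(Q;A)$ because $E$ is $(m+1)$-connected.
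\end{proof}

\section{The complex of short curves}\label{sec:model}

In this section we compare the sublevel sets of $\sys$ with simplicial complexes. Let $\Delta$ be the complex whose vertices are the orbits and whose simplices are all finite sets of orbits. It is contractible. Consider the invariant subcomplexes
\begin{align*}
\nf&=\{\sigma\mid\sigma\text{ does not fill}\},\\
\Delta_L&=\{\sigma\mid\text{some }X\in\T\text{ has }\ell_o(X)<L\text{ for all }o\in\sigma\},\\
D_L&=\Delta_L\cup\nf.
\end{align*}
Let $W\subseteq\T$ be an invariant open set and $D\subseteq\Delta$ an invariant subcomplex. We call $(W,D)$ \emph{admissible} if $\mathrm S(X)$ is a simplex of $D$ for every $X\in W$. The main result of this section is the following.

\begin{proposition}\label{prop:model}
For every admissible pair $(W,D)$ there are homomorphisms
\[
\nu^*:h^j(\Delta,D;A)\longrightarrow h^j(\T,W;A).
\]
They are natural in $A$ and under inclusions of admissible pairs, and they commute with connecting homomorphisms. For $(W,D)=(\T^{<L},D_L)$ they are isomorphisms, for every $L>0$.
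\end{proposition}

\subsection{The non-filling sets}

We first show that the non-filling sets can be added to $\Delta_L$ for free.

\begin{lemma}\label{lem:nonfilling}
For every $L>0$, the inclusion $\Delta_L\subseteq D_L$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
It suffices to show that $\Delta_L\cap\nf\subseteq\nf$ is a homotopy equivalence. In that case $\nf$ deformation retracts onto $\Delta_L\cap\nf$, and hence $D_L$ deformation retracts onto $\Delta_L$.

For a simple orbit $a$, let $\Delta(a)$ be the subcomplex spanned by the orbits that do not cross $a$. Then $\Delta(a)\subseteq\nf$, and by Lemma \ref{lem:boundary} these subcomplexes cover $\nf$. Let $\tau$ be a nonempty finite set of simple orbits, and put
\[
\Delta(\tau)=\bigcap_{a\in\tau}\Delta(a).
\]
Its simplices are all finite sets of orbits that do not cross $\tau$. If $\tau$ fills, then $\Delta(\tau)$ is empty.

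Suppose that $\tau$ does not fill, and let $b=b(\tau)$. Then $b$ is a vertex of $\Delta(\tau)$, and $\Delta(\tau)$ is contractible. By Lemma \ref{lem:pinch}, $b$ is also a vertex of $\Delta_L$. Let $\sigma$ be a simplex of $\Delta_L\cap\Delta(\tau)$. No curve of $\sigma$ crosses $\tau$, so none crosses $b$, by Lemma \ref{lem:boundary}. Apply Lemma \ref{lem:pinch} to a surface on which all orbits of $\sigma$ are shorter than $L$. It shows that $\sigma\cup\{b\}\in\Delta_L$. Thus $\Delta_L\cap\Delta(\tau)$ is a cone with apex $b$, and it is contractible too.

So the inclusion $\Delta_L\cap\nf\subseteq\nf$ restricts to a homotopy equivalence over every finite intersection of the subcomplexes $\Delta(a)$. By the gluing lemma for covers (see \cite[Section 4.G]{Hat}), it is a homotopy equivalence.
\end{proof}

\subsection{The systole map}

The assignment $X\mapsto\mathrm S(X)$ does not define a continuous map to $\Delta$, so we pass to its graph
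\[
Z=\{(X,y)\in\T\times\Delta\mid y\text{ lies in the closed simplex }\mathrm S(X)\}.
\]
The projections $p:Z\to\T$ and $\nu:Z\to\Delta$ are continuous and equivariant.

\begin{lemma}\label{lem:graph}
For every open set $W\subseteq\T$, the map $p:p^{-1}(W)\to W$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Over a small neighborhood $U$ of $X$, the space $Z$ is a closed semianalytic subset of the product of $U$ with the simplex $\mathrm S(X)$. Hence $Z$ is locally compact and locally contractible, and $p$ is proper. The fibers of $p$ are nonempty simplices. The Vietoris theorem of Smale \cite{Sma} states that a proper surjection between locally compact, locally contractible, separable metric spaces is a weak homotopy equivalence if its fibers are contractible and locally contractible. It applies to $p$ over $W$.
\end{proof}

\begin{lemma}\label{lem:nerve}
The map $\nu:p^{-1}(\T^{<L})\to\Delta_L$ is a weak homotopy equivalence.
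\end{lemma}

\begin{proof}
The open sets $\{X\in\T\mid\ell_o(X)<L\}$ form a locally finite cover of $\T^{<L}$ with nerve $\Delta_L$. By Theorem \ref{thm:wolpert}, their finite intersections are convex, so they are empty or contractible. By the nerve theorem \cite[Section 4.G]{Hat}, a subordinate partition of unity defines a homotopy equivalence $\phi:\T^{<L}\to\Delta_L$.

For $(X,y)\in p^{-1}(\T^{<L})$, both $y$ and $\phi(X)$ lie in the simplex $\{o\mid\ell_o(X)<L\}$ of $\Delta_L$. So the straight-line homotopy joins $\nu$ to $\phi\circ p$ inside $\Delta_L$. The claim follows from Lemma \ref{lem:graph}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
If $(W,D)$ is admissible, we have equivariant maps of pairs
\[
(\T,W)\xleftarrow{\ p\ }(Z,p^{-1}(W))\xrightarrow{\ \nu\ }(\Delta,D).
\]
By Lemma \ref{lem:graph}, the first induces an isomorphism on $h^*$. The homomorphism in the statement is the pullback by the second, followed by the inverse of this isomorphism. Its naturality is immediate.

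Now let $(W,D)=(\T^{<L},D_L)$. Both $Z$ and $\Delta$ are weakly contractible. By Lemmas \ref{lem:nonfilling} and \ref{lem:nerve}, the map $\nu:p^{-1}(W)\to D$ is a weak homotopy equivalence. Hence $\nu$ induces an isomorphism on $h^*$.
\end{proof}

\section{Lifting homology classes}\label{sec:lift}

In this section we combine Proposition \ref{prop:model} with duality. Write
\[
\PP_L=\PP\cap\T^{\ge L},\qquad \PP_L^k=\PP^k\cap\T^{\ge L}.
\]
A family of maps indexed by $L$ is called \emph{natural in $L$} if it commutes with the maps induced by inclusion when $L$ is decreased.

\begin{proposition}\label{prop:lift}
For $L>0$ and $0\le i\le m$ there are homomorphisms
\[
s_L:H_i^\Gamma(\T^{\ge L};A)\longrightarrow H_i^\Gamma(\PP_L;A)
\]
with the following properties.
\begin{enumerate}
\item The map $s_L$ is a right inverse of the map induced by $\PP_L\subseteq\T^{\ge L}$. It is natural in $L$ and $A$, and it commutes with connecting homomorphisms.
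\item In degree $i$, the image of $s_L$ is contained in the image of $H_i^\Gamma(\PP_L^i;A)$.
\item In degree $0$, the map $s_L$ factors through a homomorphism
\[
s_L^1:H_0^\Gamma(\T^{\ge L};A)\longrightarrow H_0^\Gamma(\PP_L^1;A)
\]
that is natural in $L$.
\end{enumerate}
\end{proposition}

To count systoles, we enlarge $D_L$. Let $D_L^k$ be the union of $D_L$ and all simplices with at most $d-k$ vertices. Thus $D_L^k=D_L$ for $k\ge d$.

\begin{lemma}\label{lem:skeleton}
The restriction $h^{d-i}(\Delta,D_L^k)\to h^{d-i}(\Delta,D_L)$ is surjective for $i\le k$ and bijective for $i<k$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a simplex of $D_L^k$ that is not in $D_L$. Then $\dim\sigma\le d-k-1$ and $\sigma$ fills. So its stabilizer $\Gamma_\sigma$ is finite and acts freely on $E$.

Filter the pair $(D_L^k,D_L)$ by the dimension of these simplices. The $\Gamma$-orbit of $\sigma$ contributes the cohomology of $(\sigma\times E)/\Gamma_\sigma$ relative to its boundary. This is a compact manifold of dimension at most $d-k-1+e$. Hence
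\[
h^j(D_L^k,D_L)=0\qquad\text{for }j\ge d-k.
\]
The lemma follows from the exact sequence
\[
h^{j-1}(D_L^k,D_L)\to h^j(\Delta,D_L^k)\to h^j(\Delta,D_L)\to h^j(D_L^k,D_L)
\]
with $j=d-i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Suppose that $X\notin\PP_L^k$. Then $\sys(X)<L$, or $\mathrm S(X)$ does not fill, or $\#\mathrm S(X)\le d-k$. In each case $\mathrm S(X)\in D_L^k$. So $(\T\setminus\PP_L^k,D_L^k)$ is admissible. In particular, taking $k=d$, the pair $(\T\setminus\PP_L,D_L)$ is admissible.

Proposition \ref{prop:model} and Lemma \ref{lem:duality} now give a commutative diagram
\[
\begin{tikzcd}
h^{d-i}(\Delta,D_L^k)\ar[r,"\nu^*"]\ar[d]
& h^{d-i}(\T,\T\setminus\PP_L^k)\ar[r,"\cong"]\ar[d]
& H_i^\Gamma(\PP_L^k)\ar[d]\\
h^{d-i}(\Delta,D_L)\ar[r,"\nu^*"]\ar[d,equal]
& h^{d-i}(\T,\T\setminus\PP_L)\ar[r,"\cong"]\ar[d]
& H_i^\Gamma(\PP_L)\ar[d]\\
h^{d-i}(\Delta,D_L)\ar[r,"\cong"]
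& h^{d-i}(\T,\T^{<L})\ar[r,"\cong"]
& H_i^\Gamma(\T^{\ge L}).
\end{tikzcd}
\]
The vertical maps are induced by inclusions, and the whole diagram is natural in $L$ and $A$.

Define $s_L$ as the inverse of the bottom row followed by the middle row. By commutativity it is a right inverse of the lower right vertical map. It commutes with connecting homomorphisms, since the sign in Lemma \ref{lem:duality} occurs once in each of the two rows. This proves (1).

For $k=i$, the upper left vertical map is surjective by Lemma \ref{lem:skeleton}. This proves (2).

For $k=1$ and $i=0$, that map is bijective. Define $s_L^1$ as the inverse of the bottom row, followed by the inverse of this bijection and then by the top row. This proves (3).
\end{proof}

\section{Thurston spine}\label{sec:main}

In this section we use the top level of $\sys$ to find the invariant component. We then prove the main theorem and its corollaries.

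\subsection{Maximal surfaces}

By compactness, $\sys$ attains a maximum $L_*$ on $\T$. We call the points of $\T^{\ge L_*}$ \emph{maximal}. The next lemma is well known, see \emph{e.g.} \cite{Sch99,Akr}.

\begin{lemma}\label{lem:discrete}
The set $\T^{\ge L_*}$ is discrete.
\end{lemma}

\begin{proof}
Suppose that maximal points $X_j\ne X$ converge to $X$. Along a subsequence, the directions from $X$ to $X_j$ converge to a unit vector $v$ tangent to $\T$. For $o\in\mathrm S(X)$ we have $\ell_o(X_j)\ge L_*=\ell_o(X)$, so $d\ell_o(v)\ge0$.

Follow the Weil--Petersson geodesic with initial vector $v$ for a short time. By strict convexity, all the orbits in $\mathrm S(X)$ become longer than $L_*$. All other orbits stay longer than $L_*$. This contradicts the definition of $L_*$.
\end{proof}

\begin{proposition}\label{prop:maximal}
Take $A=\Z\Gamma$, so that $H_0^\Gamma(\,\cdot\,;A)=H_0(\,\cdot\,;\Z)$. Every maximal point $X$ lies in $\PP^1$, and
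\[
s_L^1[X]=[X]\in H_0(\PP_L^1;\Z)\qquad\text{for all }0<L\le L_*.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:discrete}, $\PP^1_{L_*}\subseteq\T^{\ge L_*}$ is an inclusion of discrete sets, so it is injective on $H_0$. By Proposition \ref{prop:lift}, the map $s^1_{L_*}$ is a right inverse of this injection. Hence the two sets coincide and $s^1_{L_*}$ is the identity. The claim for $L<L_*$ follows from naturality in $L$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $k\ge0$, and let $A$ be any $\Gamma$-module.
\begin{enumerate}
\item All maximal points of $\T$ lie in one path component of $\PP^1$. Hence they lie in one component $\K$ of $\PP$, and $\K$ is $\Gamma$-invariant.
\item The map $H_k^\Gamma(\K;A)\to H_k(\Gamma;A)$ is split surjective, and the map $H_k^\Gamma(\K\cap\PP^k;A)\to H_k(\Gamma;A)$ is surjective.
\item For every $L>0$, the map $H_k^\Gamma(\PP_L^k;A)\to H_k^\Gamma(\T^{\ge L};A)$ is surjective. If two maximal points are joined by a path in $\T^{\ge L}$, then they are joined by a path in $\PP^1_L$.
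\end{enumerate}
\end{theorem}

\begin{proof}
Choose $m>k$ in Section \ref{sec:basic}.

(3) The surjectivity follows from Proposition \ref{prop:lift}(1) and (2). Let $X$ and $X'$ be maximal points joined in $\T^{\ge L}$. Then $[X]=[X']$ in $H_0(\T^{\ge L};\Z)$. Applying $s_L^1$ and Proposition \ref{prop:maximal} gives $[X]=[X']$ in $H_0(\PP_L^1;\Z)$. So they are joined by a path in $\PP_L^1$.

(1) Apply (3) with $L=\epsilon$, recalling that $\T^{\ge\epsilon}$ is contractible. The component $\K$ is invariant because $\Gamma$ permutes the maximal points.

(2) We have $\PP_\epsilon=\PP$. Both $\K$ and $\PP\setminus\K$ are invariant and open in $\PP$, so
\[
H_i^\Gamma(\PP;A)=H_i^\Gamma(\K;A)\oplus H_i^\Gamma(\PP\setminus\K;A).
\]
Let $s_\K$ be the first component of $s_\epsilon$. Using \eqref{eq:thick}, consider the composition
\[
\theta_i:H_i(\Gamma;A)\xrightarrow{\ s_\K\ }H_i^\Gamma(\K;A)\longrightarrow H_i(\Gamma;A),\qquad 0\le i\le m.
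\]
The maps $\theta_i$ are natural in $A$ and commute with connecting homomorphisms. We claim that each of them is the identity.

For $i=0$ and $A=\Z\Gamma$, the group $H_0(\Gamma;A)=\Z$ is generated by the class of a maximal point. By Proposition \ref{prop:maximal}, $s_\epsilon$ sends this class to the class of the same point, which lies in $\K$. So $\theta_0$ is the identity. For general $A$, every element of $H_0(\Gamma;A)$ is the image of the generator under some module map $\Z\Gamma\to A$. By naturality, $\theta_0$ is the identity for every $A$.

For $i>0$, take an exact sequence $0\to A'\to F\to A\to0$ with $F$ free. The connecting homomorphism $H_i(\Gamma;A)\to H_{i-1}(\Gamma;A')$ is injective, and it intertwines $\theta_i$ with $\theta_{i-1}$. The claim follows by induction on $i$.

Thus $s_\K$ is the required splitting. Finally, let $x\in H_k(\Gamma;A)$. By Proposition \ref{prop:lift}(2), $s_\epsilon(x)$ is the image of a class $y\in H_k^\Gamma(\PP^k;A)$. The component of $y$ in $H_k^\Gamma(\K\cap\PP^k;A)$ maps to $s_\K(x)$, and hence to $\theta_k(x)=x$.
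\end{proof}

For $G$ trivial we have $d=6g-6$ and $\Gamma=\Mod_g$, and orbits are single curves. This gives Theorem \ref{thm:intro}.

\subsection{Loops, subvarieties and Teichm\"uller curves}

A path in $\T_g$ from $X$ to $\varphi X$ projects to a loop in $\M_g$ that \emph{realizes} the element $\varphi$ of the orbifold fundamental group $\Mod_g$.

\begin{corollary}\label{cor:loop}
Every element of $\Mod_g$ is realized by a loop in $q(\PP_g^1)$.
\end{corollary}

\begin{proof}
If $X$ is maximal, so is $\varphi X$. By Theorem \ref{thm:main}(1), they are joined by a path in $\PP_g^1$.
\end{proof}

\begin{corollary}\label{cor:variety}
The inclusion $q(\PP_g^{4g-5})\subseteq\M_g$ is surjective on rational homology in all degrees. A closed subvariety $W\subseteq\M_g$ of complex codimension $c$ with $[W]\ne0$ in $H^{2c}(\M_g;\Q)$ meets $q(\PP_g^{2c})$. For $g\ge3$, every hypersurface in $\M_g$ meets $q(\PP_g^2)$.
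\end{corollary}

\begin{proof}
Point stabilizers are finite, so Theorem \ref{thm:main}(2) shows that
\[
H_k(q(\PP_g^k);\Q)\longrightarrow H_k(\M_g;\Q)
\]
is surjective. The target vanishes for $k>4g-5$ by Harer \cite{Har}. This gives the first statement.

Dually, $H^{2c}(\M_g;\Q)$ injects into $H^{2c}(q(\PP_g^{2c});\Q)$. The class $[W]$ restricts to zero on $\M_g\setminus W$. So if $[W]\ne0$, then $W$ meets $q(\PP_g^{2c})$.

For $g\ge3$, the space $\M_g$ has a projective compactification whose boundary has codimension at least $2$, see \cite[Chapter 2]{HM}. Let $W$ be a hypersurface. A general complete intersection curve in this compactification avoids the boundary and meets $W$ in a nonempty finite set. It has positive intersection number with $W$, so $[W]\ne0$.
\end{proof}

\begin{corollary}\label{cor:curve}
Let $V\subseteq\T_g$ be the fixed locus of a finite subgroup of $\Mod_g$, with $\dim_{\mathbb C}V=1$. Then $V\cap\PP_g$ contains a tree that is a deformation retract of $V$, equivariantly under the stabilizer of $V$.
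\end{corollary}

\begin{proof}
Let $G$ be the pointwise stabilizer of $V$. Then $\T=V$, and $N(G)$ is the stabilizer of $V$. The group $\Gamma=N(G)/G$ acts faithfully on $V\cong\mathbb H^2$, and $V/\Gamma$ is a surface of finite type with cone points and at least one puncture.

We first show that $\K$ contains every elliptic point $X$. Choose a subgroup $C\le\Gamma$ of prime order $r$ that fixes $X$. It has no other fixed point. If $X\notin\K$, then $C$ acts freely on $\K$, which has dimension at most $2$. Hence $H_3^C(\K;\Z/r)=0$. But by Theorem \ref{thm:main}(2) and \eqref{eq:shapiro}, this group surjects onto $H_3(C;\Z/r)=\Z/r$. This is a contradiction.

Triangulate $V/\Gamma$ so that $\K/\Gamma$ is a finite subcomplex with the cone points among its vertices. Let $Y$ be the $1$-skeleton of $\K/\Gamma$. The preimage of $Y$ in $V$ is connected, so $Y$ carries the whole orbifold fundamental group. Since $Y$ contains all cone points, each complementary region of $Y$ is a disk or a once-punctured disk.

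If some region is an unpunctured disk, delete from $Y$ an open edge that separates it from a different region. Repeat this until all regions are once-punctured disks. The resulting graph is still connected and contains all cone points. Retracting each punctured disk to its boundary gives a deformation retraction of $V/\Gamma$ onto this graph, and it lifts equivariantly to $V$. The image of the lift is a contractible graph in $\K\subseteq V\cap\PP_g$, which is the required tree.
\end{proof}

\end{document}
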